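# An elementary proof of localization for the one-dimensional non-stationary Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zieber proved spectral and dynamical localization for Schrödinger operators on ℤ whose potential values are independent, uniformly non-degenerate, and have a uniformly bounded fractional moment. We give a short, self-contained proof that uses no theorem on random matrix products, no Green functions and no Wegner estimate. Exponential growth of solutions comes from one algebraic identity. Localization then follows from two applications of a lemma on the roots of independent random polynomials. All constants are uniform in the energy, so we also obtain exponential dynamical localization in expectation, with no energy cutoff.

## 1. Introduction

Let $(V_j)_{j\in\mathbb Z}$ be independent real random variables, and let
$$(H\psi)(j)=\psi(j+1)+\psi(j-1)+V_j\psi(j).$$
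This operator is self-adjoint on $\{\psi\in\ell^2(\mathbb Z):V\psi\in\ell^2(\mathbb Z)\}$. We assume that there are $\gamma,C_0,k,\varepsilon>0$ such that, for every $j$,

* **(H1)** $\mathbb E|V_j|^\gamma\le C_0$;
* **(H2)** $\operatorname{Var}\big(\max\{\min\{V_j,k\},-k\}\big)\ge\varepsilon$.

The laws of the $V_j$ may be singular, unbounded, and different at every site.

**Theorem.** *Assume (H1) and (H2). There are $\beta,C>0$, depending only on $\gamma,C_0,k,\varepsilon$, such that the following hold.*

**(a)** *Almost surely $H$ has pure point spectrum and all its eigenfunctions decay exponentially.*

**(b)** *Let $(\varphi_\nu)$ be an orthonormal eigenbasis, and put $Q(x,y)=\sum_\nu|\varphi_\nu(x)\varphi_\nu(y)|$. For all $x,y\in\mathbb Z$,*
$$\mathbb E\sup_{t\in\mathbb R}|\langle\delta_x,e^{-itH}\delta_y\rangle|\le\mathbb E\,Q(x,y)\le Ce^{-3\beta|x-y|}.$$

**(c)** *Let $x_\nu$ be a point where $|\varphi_\nu|$ is largest. Almost surely there is $W<\infty$ such that, for all $\nu$ and $x$,*
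$$|\varphi_\nu(x)|\le W(1+|x_\nu|)\,e^{-\beta|x-x_\nu|}.$$
*In particular, $H$ has semi-uniformly localized eigenfunctions (SULE). Also, almost surely, for every $q>0$,*
$$\sup_t\sum_x(1+|x|)^q|\langle\delta_x,e^{-itH}\delta_0\rangle|<\infty .$$

Part (a) is the main theorem of Zieber [Z, Theorem 1.1]. Part (c) contains his dynamical localization theorem [Z, Theorem 1.2] and his SULE estimate.

### Previous results

For identically distributed potentials, (a) is due to Carmona, Klein and Martinelli [CKM], who used multiscale analysis. Shubin, Vakilian and Wolff [SVW] gave an approach through harmonic analysis.

Single-scale proofs in the identically distributed case were found by Bucaj et al. [B+], Jitomirskaya and Zhu [JZ], Gorodetski and Kleptsyn [GK1], Rangamani [R], and Macera and Sodin [MS]. Ge and Zhao [GZ] obtained exponential dynamical localization in expectation. These proofs import positivity of the Lyapunov exponent and large deviation estimates from the theory of random matrix products.

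For laws that vary with the site and may be singular, Gorodetski and Kleptsyn [GK3] proved localization when the potential is uniformly bounded. Zieber [Z] replaced boundedness by (H1), and his is the only earlier proof we know in this generality. It rests on the non-stationary Furstenberg theorem with large deviations [GK2], a Hölder regularity theorem [GKM], and further estimates from [GK3]. It then establishes large deviations for matrix entries and equicontinuity and almost additivity of the mean growth rates. It concludes with a case analysis of Green functions.

### What is new

None of these ingredients is needed here. Beyond elementary probability and measure theory, we use only the spectral theorem.

1. **A direct proof of growth (Section 2).** We write each $V_j$ as a fair choice between two values. We then construct explicit norms in which the logarithmic size of every solution is a submartingale. One identity, (5), does the work. Its modulus gives the drift, and its argument shows that the drift cannot keep vanishing. This replaces the Furstenberg theory.

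2. **No Wegner or regularity estimate (Section 3).** Macera and Sodin [MS, §2.3] eliminate the energy by observing that if two finite unions of intervals meet, then one contains an endpoint of the other. We apply their observation twice: first to the *initial condition*, and then, as they do, to the energy. Because of the first application, a one-sided growth bound for a fixed initial vector is the only input required.

3. **A stronger conclusion.** To our knowledge, (b) is new under (H1) and (H2). In (c), the factor $1+|x_\nu|$ replaces the factor $\exp(C\log^2(1+|x_\nu|))$ of [Z]. We do not try to find the optimal decay rate.

Several other devices are borrowed. Reduction to two-valued variables is standard; see [AGKW]. Our variables $Z_j$ are a non-perturbative variant of the modified Prüfer variables of Pastur and Figotin [PF]. The passage from mean growth to a negative moment is as in [CKM]. Section 4 follows the usual route from a two-box estimate to localization [vDK, DS]. Everything we use from these sources is proved below.

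### Notation

A *solution at energy* $E\in\mathbb R$ is a real sequence satisfying
$$\psi(j+1)=(E-V_j)\psi(j)-\psi(j-1)\qquad(j\in\mathbb Z).$$
We write $u_j=(\psi(j),\psi(j-1))$, with Euclidean norm $|u_j|$. Any one vector $u_j$ determines the solution.

The positive constants $c,C$ may change from line to line. They depend only on $\gamma,C_0,k,\varepsilon$, and never on $E$. We write $A\asymp B$ for $cB\le A\le CB$.

## 2. Solutions with prescribed initial data grow

**Proposition 1.** *There are constants $N\in\mathbb N$ and $\alpha>0$ with the following property. For every $E\in\mathbb R$, every $x\in\mathbb Z$, every non-random $u_x\ne0$, every positive multiple $n$ of $N$, and either sign,*
$$\mathbb P\big(|u_{x\pm n}|\le e^{\alpha n}|u_x|\big)\le e^{-\alpha n}.$$

The hypotheses are invariant under translations and reflections of $\mathbb Z$. It therefore suffices to treat $x=0$, the plus sign, and $|u_0|=1$. Throughout this section, put
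$$R=3+|E|,\qquad\text{so that }\log R>1 .$$

### 2.1. Reduction to fair coins

Let $V_j',V_j''$ be copies of $V_j$, and let $\sigma_j=\pm1$ be fair signs, all independent. Put
$$m_j=\tfrac12(V_j'+V_j''),\qquad h_j=\tfrac12|V_j'-V_j''| .$$
Then $m_j-\sigma_jh_j$ is one of $V_j',V_j''$, chosen by a fair coin, so it has the law of $V_j$. We may thus assume that
$$V_j=m_j-\sigma_jh_j .$$

Truncation to $[-k,k]$ is 1-Lipschitz, so (H2) gives
$$2\varepsilon\le\mathbb E\big[\min(2h_j,2k)^2\big]\le\varepsilon+4k^2\,\mathbb P(4h_j^2>\varepsilon).\tag{1}$$
Combining this with (H1) and Markov's inequality, we find constants $K\ge1$ and $p>0$ such that, for every $j$, the event
$$K^{-1}\le h_j\le K,\qquad |m_j|\le K\tag{2}$$
has probability at least $p$. Call the site $j$ *active* if (2) holds.

*Remark.* This is the only use of (H2). If $\gamma>2$, it suffices to assume $\operatorname{Var}V_j\ge\varepsilon$, as noted in [Z]. Indeed, Hölder's inequality then replaces (1) by $2\varepsilon\le\mathbb E[4h_j^2]\le\varepsilon+C\,\mathbb P(4h_j^2>\varepsilon)^{1-2/\gamma}$.

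### 2.2. An explicit submartingale

Fix $n$ and freeze all the $m_j$ and $h_j$, so that only the signs are random. We define points $\zeta_j$ of the upper half-plane, with imaginary parts $r_j$, by backward recursion. Start from $\zeta_n=i$ and $r_n=1$. For $j=n-1,\dots,0$, set
$$a_j+ib_j=-\frac1{\zeta_{j+1}},\qquad r_j=\sqrt{b_j^2+h_j^2},\qquad \zeta_j=E-m_j+a_j+ir_j .\tag{3}$$
Here $a_j$ is real and $b_j=r_{j+1}/|\zeta_{j+1}|^2>0$. Put $\kappa_j=h_j/b_j$. None of these numbers depends on the signs.

The motivation for (3) is that $a_j+ir_j$ is the hyperbolic midpoint of the points $a_j\pm h_j+ib_j$, which correspond to the two outcomes of the coin.

Now define
$$Z_j=\frac{\zeta_j\psi(j)-\psi(j-1)}{\sqrt{r_j}}=|Z_j|e^{i\theta_j}.\tag{4}$$
Then $Z_j\neq0$, because $u_j$ is real and non-zero, and $|Z_n|=|u_n|$. The variable $Z_j$ depends only on $\sigma_0,\dots,\sigma_{j-1}$. Given these signs, a superscript $\pm$ denotes the value of a quantity when $\sigma_j=\pm1$.

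**Lemma 2.** *For $0\le j<n$,*
$$Z_{j+1}^+\,\overline{Z_{j+1}^-}=|Z_j|^2\,e^{-i\arctan\kappa_j}\,\big(1+i\kappa_j\cos2\theta_j\big).\tag{5}$$

*Proof.* We drop the subscript $j$ on $a,b,h,m,r,\kappa,\sigma$. Write $Z_j=X+iY$. By (3) and (4),
$$\psi(j)=Y/\sqrt r,\qquad (E-m+a)\psi(j)-\psi(j-1)=\sqrt r\,X .$$
Since $\psi(j+1)=(E-m+\sigma h)\psi(j)-\psi(j-1)$, it follows that
$$Z_{j+1}=\frac{\zeta_{j+1}}{\sqrt{r_{j+1}}}\big(\psi(j+1)+(a+ib)\psi(j)\big)=\frac{\zeta_{j+1}}{\sqrt{r_{j+1}}}\cdot\frac{rX+(\sigma h+ib)Y}{\sqrt r}.$$
Using $|\zeta_{j+1}|^2/r_{j+1}=1/b$ and $r^2=(b-ih)(b+ih)$, we get
$$Z_{j+1}^+\overline{Z_{j+1}^-}=\frac{r^2X^2+(b-ih)^2Y^2}{br}=\frac{b-ih}{r}\Big(X^2+Y^2+i\kappa(X^2-Y^2)\Big).$$
This is (5). ∎

Taking absolute values in (5) gives
$$\tfrac12\big(\log|Z_{j+1}^+|+\log|Z_{j+1}^-|\big)=\log|Z_j|+g_j,\qquad g_j:=\tfrac14\log\big(1+\kappa_j^2\cos^22\theta_j\big)\ge0.\tag{6}$$
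Thus $\log|Z_j|$ is a submartingale. The next lemma shows that it gains a definite amount on each run of four active sites.

**Lemma 3.** *Suppose that the sites $j,\dots,j+3$ lie in $[0,n-1]$ and are active. Then, for all values of $\sigma_0,\dots,\sigma_{j-1}$,*
$$|u_j|\le CR\,|Z_j|\qquad\text{and}\qquad g_j+\tfrac12(g_{j+1}^++g_{j+1}^-)\ge c\log R .$$

*Proof.* For $l=j,j+1,j+2$ we have $|a_l+ib_l|\le1/r_{l+1}\le1/h_{l+1}\le K$. Hence
$$K^{-1}\le r_l\le2K,\qquad|\operatorname{Re}\zeta_l-E|\le2K,\qquad\text{and so}\quad|\zeta_l|\asymp R .\tag{7}$$
The first claim follows, because $\psi(j)=\operatorname{Im}Z_j/\sqrt{r_j}$ and $\psi(j-1)=\zeta_j\psi(j)-\sqrt{r_j}\,Z_j$.

By (7) we also have $\kappa_l=h_l|\zeta_{l+1}|^2/r_{l+1}\asymp R^2$ for $l=j,j+1$. It is therefore enough to prove that
$$\eta:=\max\big\{|\cos2\theta_j|,\ |\cos2\theta_{j+1}^+|,\ |\cos2\theta_{j+1}^-|\big\}\ge c .$$
Indeed, the sum in the second claim is then at least $\frac18\log(1+cR^4)$, which is at least a constant times $\log R$.

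*Case $|E|\le7K$.* Here $\kappa_j\asymp1$. Both angles $\theta_{j+1}^\pm$ lie within $\eta$ of $\frac\pi4+\frac\pi2\mathbb Z$. Taking arguments in (5) gives
$$\arctan\kappa_j\equiv\theta_{j+1}^--\theta_{j+1}^++\arctan(\kappa_j\cos2\theta_j)\pmod{2\pi}.$$
So $\arctan\kappa_j$ lies within $(2+\kappa_j)\eta$ of $\frac\pi2\mathbb Z$. But it also lies in a fixed compact subinterval of $(0,\frac\pi2)$. Hence $\eta\ge c$.

*Case $|E|>7K$.* The two possible values of $\psi(j+1)$ differ by $2h_j|\psi(j)|$. So for at least one value of $\sigma_j$ we have $|\psi(j)|\le K|\psi(j+1)|$. For that value, (4) and (7) give
$$\sqrt{r_{j+1}}\,|\operatorname{Re}Z_{j+1}|\ge(|E|-3K)|\psi(j+1)|\ge2r_{j+1}|\psi(j+1)|=2\sqrt{r_{j+1}}\,|\operatorname{Im}Z_{j+1}| .$$
Hence $\cos2\theta_{j+1}\ge3/5$, and so $\eta\ge3/5$. ∎

### 2.3. Proof of Proposition 1

The map $u_j\mapsto u_{j+1}$ and its inverse have norm at most $1+|E-V_j|$. Put $w_j=1+\log(1+|V_j|)$. Then
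$$\Big|\log\frac{|u_{j+1}|}{|u_j|}\Big|\le w_j\log R,\qquad\text{and}\qquad\mathbb E\,e^{\gamma w_j}\le C\ \text{ by (H1)}.\tag{8}$$

**Step 1: growth in the mean.** Let $n$ be a multiple of 4, and cut $\{0,\dots,n-1\}$ into consecutive blocks of four sites. Call a block active if all its sites are active. The blocks are active independently, each with probability at least $p^4$.

Let $M$ be the number of active blocks. Let $\tau$ be the first site of the first active block, with $\tau=n$ if $M=0$. Neither $M$ nor $\tau$ depends on the signs. Writing $\mathbb E_\sigma$ for the average over the signs, (6) and Lemma 3 give
$$\mathbb E_\sigma\log|u_n|=\mathbb E_\sigma\log|Z_\tau|+\sum_{j=\tau}^{n-1}\mathbb E_\sigma g_j\ \ge\ \mathbb E_\sigma\log|u_\tau|+(cM-C)\log R .$$

If $j<\tau$, then the $\lfloor j/4\rfloor$ blocks preceding the block of $j$ are all inactive. The latter event is independent of $w_j$. So by (8),
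$$\mathbb E\log|u_\tau|\ge-\log R\sum_{j\ge0}(1-p^4)^{\lfloor j/4\rfloor}\,\mathbb E w_j\ge-C\log R .$$
Since $\mathbb EM\ge p^4n/4$, we conclude that $\mathbb E\log|u_n|\ge(cn-C)\log R$. Fix a multiple $N$ of 4 with $cN-C\ge1$.

**Step 2: a negative moment.** Let $\xi=\log(|u_N|/|u_0|)/\log R$. Step 1 gives $\mathbb E\xi\ge1$. Since $N$ is now a constant, (8) and independence give $\mathbb Ee^{\gamma|\xi|}\le C$. By Taylor's formula, for $0<s\le\gamma/2$,
$$\mathbb Ee^{-s\xi}\le1-s+s^2\,\mathbb E\big[\xi^2e^{\gamma|\xi|/2}\big]\le1-s+Cs^2 .$$
Fix $s\le\min(1,\gamma/2)$ so small that the right side is at most $e^{-s/2}$.

This bound is uniform in the initial vector and in the starting site. Moreover, $u_{lN}$ is independent of $(V_j)_{j\ge lN}$. Successive conditioning therefore gives
$$\mathbb E\,|u_{lN}|^{-s/\log R}\le e^{-sl/2}\qquad(l\ge1).$$
Since $\log R>1$, Markov's inequality yields $\mathbb P(|u_{lN}|\le e^{l/4})\le e^{-sl/4}$. Proposition 1 follows with $\alpha=s/(4N)$. ∎

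## 3. Distant sites do not resonate at the same energy

The following lemma is the endpoint argument of [MS], stated for polynomials.

**Lemma 4.** *Let $F,G$ be independent random real polynomials of degree at most $d$. Suppose that $\mathbb P(F(t)\le0)\le q$ and $\mathbb P(G(t)\le0)\le q$ for each $t\in\mathbb R$. Then*
$$\mathbb P\big(\exists t\in\mathbb R:\ F(t)\le0\text{ and }G(t)\le0\big)\le(2d+1)q .$$

*Proof.* Let $S$ be the closed set $\{F\le0\}\cap\{G\le0\}$. If $S=\mathbb R$, then $F(0)\le0$, which has probability at most $q$.

If $S$ is neither empty nor $\mathbb R$, it contains a boundary point. At that point one of the two polynomials vanishes without being identically zero, and the other is $\le0$.

Condition on $F$. If $F\not\equiv0$, it has at most $d$ real roots. By independence, the probability that $G\le0$ at one of them is at most $dq$. The same holds with $F$ and $G$ exchanged. Adding the three bounds proves the lemma. ∎

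Let $n$ be a positive multiple of $N$. Call a site $x$ *$(E,n)$-resonant* if some solution at energy $E$ satisfies
$$\psi(x)=1\qquad\text{and}\qquad|u_{x-n}|^2+|u_{x+n}|^2\le e^{2\alpha n}.$$
If $x$ is not $(E,n)$-resonant, then by scaling, every solution at energy $E$ satisfies
$$\psi(x)^2\le e^{-2\alpha n}\big(|u_{x-n}|^2+|u_{x+n}|^2\big).\tag{9}$$

**Proposition 5.** *If $|x-y|\ge2n$, then*
$$\mathbb P\big(\exists E\in\mathbb R:\ x\text{ and }y\text{ are both }(E,n)\text{-resonant}\big)\le45\,n\,e^{-\alpha n}.$$

*Proof.* Consider the solution with $u_x=(1,t)$. The entries of $u_{x\pm n}$ are affine in $t$, and are polynomials of degree at most $n$ in $E$. The vector $u_{x+n}$ involves only $V_x,\dots,V_{x+n-1}$, while $u_{x-n}$ involves only $V_{x-n},\dots,V_{x-1}$.

*Eliminating the initial condition.* Fix $E$. The two functions $|u_{x\pm n}|^2-e^{2\alpha n}$ are independent quadratic polynomials in $t$. Since $|u_x|\ge1$, Proposition 1 shows that each is $\le0$ at a given $t$ with probability at most $e^{-\alpha n}$. Resonance requires both to be $\le0$ at the same $t$. By Lemma 4,
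$$\mathbb P\big(x\text{ is }(E,n)\text{-resonant}\big)\le5e^{-\alpha n}.\tag{10}$$

*Eliminating the energy.* Write
$$|u_{x-n}|^2+|u_{x+n}|^2-e^{2\alpha n}=A(E)t^2+2B(E)t+D(E),$$
where $A,B,D$ are polynomials of degree at most $2n$. We have $A(E)>0$, since it is the value of $|u_{x-n}|^2+|u_{x+n}|^2$ for the non-zero solution with $u_x=(0,1)$. Thus $x$ is $(E,n)$-resonant if and only if
$$F_x(E):=A(E)D(E)-B(E)^2\le0 .$$
The polynomial $F_x$ has degree at most $4n$ and involves only $V_{x-n},\dots,V_{x+n-1}$. Hence $F_x$ and $F_y$ are independent. Lemma 4 and (10) give the bound $5(8n+1)e^{-\alpha n}\le45ne^{-\alpha n}$. ∎

## 4. Proof of the Theorem

For $|x-y|\ge2N$, let $n=n(x,y)$ be the largest multiple of $N$ not exceeding $|x-y|/2$. Let $\mathcal B_{xy}$ be the event in Proposition 5 for this $n$.

**Proof of (a).** For each $x$, the series $\sum_y\mathbb P(\mathcal B_{xy})$ converges. By the Borel–Cantelli lemma, almost surely, for every $x$ only finitely many of the events $\mathcal B_{xy}$ occur. Fix such a realization.

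Let $\psi$ be a non-zero solution, at any energy $E$, that grows at most linearly. Rescale it so that $\psi(x)=1$ for some $x$. Then $x$ is $(E,n)$-resonant for all large $n$. Consequently, for all large $|y|$, the site $y$ is not $(E,n(x,y))$-resonant. By (9),
$$|\psi(y)|=O\big(|y|\,e^{-\alpha|y|/2}\big).$$
So $\psi\in\ell^2$, and the equation shows that $V\psi\in\ell^2$. Thus $\psi$ is an exponentially decaying eigenfunction. In particular, every eigenfunction decays exponentially, since its real and imaginary parts are bounded solutions.

It remains to show that such a solution exists for spectrally almost every $E$. This is the classical Sch'nol–Berezanskii lemma, and we recall its proof. Consider the real measures
$$\mu_{xy}(S)=\langle\delta_x,\mathbf 1_S(H)\delta_y\rangle,\qquad\rho=\sum_y(1+|y|)^{-2}\mu_{yy}.$$
By Cauchy–Schwarz, $|\mu_{xy}(S)|\le(1+|x|)(1+|y|)\rho(S)$. So $\mu_{xy}$ has a density $f_{xy}$ with respect to $\rho$, and $|f_{xy}|\le(1+|x|)(1+|y|)$. The identity $H\delta_x=\delta_{x+1}+\delta_{x-1}+V_x\delta_x$ and the definition of $\rho$ give, for $\rho$-almost every $E$,
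$$Ef_{xy}(E)=f_{x+1,y}(E)+f_{x-1,y}(E)+V_xf_{xy}(E)\quad\text{for all }x,y,\qquad\sum_y\frac{f_{yy}(E)}{(1+|y|)^2}=1 .$$
For such $E$ and a suitable $y$, the sequence $x\mapsto f_{xy}(E)$ is a non-zero solution of at most linear growth.

Hence $\rho$-almost every $E$ is an eigenvalue. There are only countably many eigenvalues, so every $\mu_{yy}$ is atomic. Thus $H$ has pure point spectrum.

**Proof of (b).** The eigenvalues are simple, because the Wronskian of two $\ell^2$ solutions is constant and tends to zero. We may therefore take the $\varphi_\nu$ real. Also, $Q(x,y)$ is the total variation of $\mu_{xy}$, and hence is a random variable. Expanding in the eigenbasis and using $\sum_\nu\varphi_\nu(z)^2=1$ for every $z$, we have
$$\sup_t|\langle\delta_x,e^{-itH}\delta_y\rangle|\le Q(x,y)\le1 .$$

Let $|x-y|\ge2N$ and $n=n(x,y)$. Let $I_x$ be the set of $\nu$ such that $x$ is not $(E_\nu,n)$-resonant, where $E_\nu$ is the eigenvalue of $\varphi_\nu$. Define $I_y$ in the same way. The right side of (9) involves four values of the solution, so summing (9) over $\nu\in I_x$ gives
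$$\sum_{\nu\in I_x}\varphi_\nu(x)^2\le4e^{-2\alpha n}.$$
By Cauchy–Schwarz, $\sum_{\nu\in I_x}|\varphi_\nu(x)\varphi_\nu(y)|\le2e^{-\alpha n}$. The same bound holds for the sum over $I_y$.

Outside $\mathcal B_{xy}$, every $\nu$ belongs to $I_x\cup I_y$. Therefore
$$\mathbb E\,Q(x,y)\le4e^{-\alpha n}+\mathbb P(\mathcal B_{xy})\le(4+45n)e^{-\alpha n}\le Ce^{-\alpha|x-y|/3}.$$
For $|x-y|<2N$, use $Q\le1$. This proves (b) with $\beta=\alpha/9$.

**Proof of (c).** By (b), the random variable
$$W^2:=\sum_{x,y}(1+|y|)^{-2}e^{2\beta|x-y|}Q(x,y)$$
has finite expectation. So almost surely $W<\infty$, and
$$Q(x,y)\le W^2(1+|y|)^2e^{-2\beta|x-y|}\qquad\text{for all }x,y .$$
Taking $y=0$ gives the dynamical bound. Taking $y=x_\nu$ gives the eigenfunction bound, since
$$\varphi_\nu(x)^2\le|\varphi_\nu(x)\varphi_\nu(x_\nu)|\le Q(x,x_\nu).\qquad∎$$
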